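# Exceptional centres in the hyperbolic circle problem for Fuchsian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a finite volume Fuchsian group and one of its orbits in the hyperbolic plane. Selberg counted the points of the orbit in a circle of radius $R$ with an error $O(X^{2/3})$, where $X=2\cosh R$. We prove that the exponent $2/3$ can be lowered at every centre outside a set of Hausdorff dimension zero. More generally, we bound the dimension of the set of centres at which a given exponent fails. For example, the error is $O(X^{5/8+\epsilon})$ outside a set of dimension at most $1/3$, and it is $O(X^{4/7+\epsilon})$ outside a set of length zero. The last bound also holds at all centres of a compact set simultaneously, once a set of radii of finite measure is removed. The proof combines a variance estimate for the orbit in arbitrary sets with tangency estimates for families of circles.

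## 1. Introduction

Write $H$ for the upper half plane, $\rho$ for the hyperbolic distance and $d\mu$ for the hyperbolic area. Let $\Gamma\subseteq PSL(2,\mathbf R)$ be a Fuchsian group of finite covolume. For $z,w\in H$ and $X>2$ put
$$N(z,w,X)=\left|\{\gamma\in\Gamma:\ 2\cosh\rho(\gamma z,w)\le X\}\right|.$$
The hyperbolic circle problem concerns the behaviour of this function as $X\to\infty$. We call $w$ the centre.

Choose a complete orthonormal system $\{u_j\}$ of real-valued Maass forms for $\Gamma$, including the constant one. Write the eigenvalues as $s_j(1-s_j)$, where $s_j=\frac12+it_j$ and either $t_j\ge0$ or $\frac12<s_j\le1$. The error term of the problem is
$$E(z,w,X)=N(z,w,X)-\sqrt\pi\sum_{1/2<s_j\le1}\frac{\Gamma(s_j-\frac12)}{\Gamma(s_j+1)}\,u_j(z)u_j(w)X^{s_j}.$$
Let $\vartheta(z,w)$ be the infimum of the numbers $\sigma$ for which $E(z,w,X)=O(X^\sigma)$ as $X\to\infty$. Selberg's theorem ([I], Theorem 12.1) gives
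$$\vartheta(z,w)\le\tfrac23,$$
and the conjecture is that $\vartheta(z,w)\le\frac12$ for all $z$ and $w$; see [Ph-Ru].

Smaller exponents are known after averaging. Chamizo [C] obtained the exponent $1/2$ in mean square over $X$. For a local average over $z=w$, Petridis and Risager [P-R] obtained $7/12$ for $PSL(2,\mathbf Z)$, and Biró [B1] obtained $5/8$ for every $\Gamma$. Later Biró [B2] obtained $9/14$ for the local square mean in the case of $PSL(2,\mathbf Z)$.

Pointwise progress is recent. Chatzakos, Cherubini, Lester and Risager [C-C-L-R] saved a power of $\log X$ for $PSL(2,\mathbf Z)$ when $z$ and $w$ are Heegner points of different discriminants. Chatzakos and Dimakis [C-D] proved for cocompact $\Gamma$ and any fixed $z$ that $\vartheta(z,w)\le\frac12$ for almost every $w$, and they remark that their proof extends to all finite volume groups. Voskou [V] applied their method to related counting problems.

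The theorem of [C-D] allows an exceptional set of area zero. Such a set could have dimension two, or contain any given curve. In this paper we show that the set on which Selberg's exponent cannot be lowered has dimension zero. Define
$$\beta(\sigma)=\begin{cases}\dfrac{2-3\sigma}{1-\sigma}&\text{for }\frac35\le\sigma<\frac23,\\[2mm]\dfrac{2-3\sigma}{4\sigma-2}&\text{for }\frac47\le\sigma\le\frac35,\\[2mm]\dfrac{3-4\sigma}{1-\sigma}&\text{for }\frac12<\sigma<\frac47,\end{cases}$$
and write $\dim$ for Hausdorff dimension.

**THEOREM 1.1.** *Let $\Gamma$ be any finite volume Fuchsian group and let $z\in H$. For $\frac12<\sigma<\frac23$ we have*
$$\dim\{w\in H:\ \vartheta(z,w)>\sigma\}\le\beta(\sigma).$$
*In particular, for every $w$ outside a set of Hausdorff dimension zero there is a $\delta>0$ such that*
$$E(z,w,X)=O\left(X^{\frac23-\delta}\right).$$
*Moreover, the set of $w$ with $\vartheta(z,w)>\frac47$ has one-dimensional Hausdorff measure zero.*

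Thus the exponents $5/8$, $3/5$ and $7/12$ hold pointwise outside sets of dimension at most $1/3$, $1/2$ and $3/4$ respectively. The exponent $4/7$ holds at almost every point of every rectifiable curve.

In our second theorem no centre is excluded. Instead we remove a thin set of radii, which is the same for all the centres.

**THEOREM 1.2.** *Let $\Gamma$ and $z$ be as above, let $\Omega\subset H$ be compact and let $\epsilon>0$. There is a $c>0$ such that for $Y>2$ the inequality*
$$\sup_{w\in\Omega}|E(z,w,X)|\le X^{\frac47+\epsilon}$$
*holds for all $X\in[Y,2Y]$ outside a set of measure $O(Y^{1-c})$. If $\Gamma$ is cocompact, the supremum may be taken over all $w\in H$.*

**REMARK 1.1.** These results stop short of an improvement at every pair of points. We do not prove that the exceptional set in Theorem 1.1 is empty, and we cannot decide whether a prescribed point belongs to it. The set depends on $z$, so we say nothing about the diagonal $z=w$. In particular, our theorems do not contain those of [P-R], [B1] and [B2].

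**REMARK 1.2.** The proof has three steps.

First, we show that the number of orbit points in a random translate of an arbitrary set deviates from its main term by at most the square root of the area, in mean square and up to logarithms. We approximate the circles by finer and finer polygons, and so bound the error term by a sum of local errors attached to thin boxes. The local errors are small on average over all boxes.

Second, we show that the circles in a family of positive dimension cannot share too many boxes. These two steps alone do not lead below the exponent $3/5$.

Third, we use the positivity of the counting measure. It implies that any collection of boxes making up a proportion $\lambda$ of a circle contributes at most about $(\lambda X)^{2/3}$. We can therefore discard the boxes which are shared most often, and this leads to $4/7$.

**REMARK 1.3.** Several of these ideas have a history. Passing from a variance bound to a uniform bound by a dyadic decomposition goes back to Schmidt [S] in the geometry of numbers. Successive polygonal approximation was used by Beck [Be] for the discrepancy of convex sets. Spectral formulas for the variance of randomly translated hyperbolic orbits are studied in [B-B]. In the range $\frac47<\sigma\le\frac35$ we use a tangency lemma of Käenmäki, Orponen and Venieri [K-O-V], which builds on work of Wolff [W] and Schlag [Sc]. The statement about dimension zero does not depend on that lemma.

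**REMARK 1.4.** Section 2 sets up the coordinates and the boxes. Section 3 contains the variance estimate (Lemma 3.1) and the bound coming from positivity (Lemma 3.4). The theorems are deduced in Section 4. The tangency estimates are postponed to Section 5, and two auxiliary estimates for automorphic functions to Section 6.

## 2. Further notations

We fix $\Gamma$, $z$, a compact set $\Omega\subset H$ and a number $\sigma\in(\frac12,\frac23)$. Implied constants may depend on these. The parameter $Y$ is large, and
$$X=xY,\qquad 1\le x\le2,\qquad \mathcal L=\log^5Y.$$
We write $[t]$ for the integer part of $t$, and $1_S$ for the characteristic function of a set $S$.

Let $G=PSL(2,\mathbf R)$, with Haar measure normalized by $\int_Gf(gi)\,dg=\int_Hf\,d\mu$. Fix a compact neighbourhood $\mathcal K$ of the identity in $G$. Put
$$D(p)=\sum_{1/2<s_j\le1}u_j(z)u_j(p).$$
For $g\in G$ and a bounded real Borel function $f$ on $H$ with compact support, define
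$$\nu_g(f)=\sum_{\gamma\in\Gamma}f(g^{-1}\gamma z)-\int_Hf(p)D(gp)\,d\mu_p.$$
The counting measure is positive, so
$$|\nu_g(f)|\le|\nu_g(f_1)|+2\int_Hf_1(p)|D(gp)|\,d\mu_p\qquad\text{whenever }|f|\le f_1.\tag{2.1}$$

Let $B(w,X)=\{p\in H:\ 2\cosh\rho(p,w)\le X\}$. For $\frac12<s_j\le1$ one has
$$\int_{B(w,X)}u_j\,d\mu=\left(\sqrt\pi\,\frac{\Gamma(s_j-\frac12)}{\Gamma(s_j+1)}X^{s_j}+O(X^{1/2})\right)u_j(w);$$
see Chapter 12 of [I] or Lemma 2.4 of [C]. Hence for $w\in\Omega$ and every $g\in G$,
$$E(z,w,X)=\nu_g\left(1_{B(g^{-1}w,X)}\right)+O(X^{1/2}).\tag{2.2}$$

Let $k$ be a smooth, compactly supported point-pair invariant, and let $h$ be its Selberg–Harish-Chandra transform. By Theorem 7.4 and Section 1.8 of [I],
$$\sum_{\gamma\in\Gamma}k(z,\gamma z)=\sum_{1/2<s_j\le1}h(t_j)u_j(z)^2+\int_{\mathbf R}h\,d\omega,\tag{2.3}$$
$$k(z,z)=\frac1{4\pi}\int_{\mathbf R}h(t)\,t\tanh(\pi t)\,dt.\tag{2.4}$$
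Here $\omega$ is the positive measure
$$\sum_{t_j\ge0}u_j(z)^2\,\delta_{t_j}+\frac1{4\pi}\sum_{\mathfrak a}\left|E_{\mathfrak a}\left(z,\tfrac12+it\right)\right|^2dt,$$
where $\mathfrak a$ runs over the inequivalent cusps and $E_{\mathfrak a}$ is the Eisenstein series.

**Coordinates.** Let $(r,\theta)$ be geodesic polar coordinates about $i$, with $0\le\theta<2\pi$, and put
$$v=Ye^{-r}.$$
In any region $v\asymp1$ we have $d\mu\ll Y\,dv\,d\theta$.

We identify $a=(a_0,a_1,a_2)\in\mathbf R^3$ with the function $a(\theta)=a_0+a_1\cos\theta+a_2\sin\theta$. If $w'\in H$ has polar coordinates $(r',\theta')$, the *parameter* of the disc $B(w',xY)$ is
$$a=x^{-1}\left(\cosh r',\,-\sinh r'\cos\theta',\,-\sinh r'\sin\theta'\right).\tag{2.5}$$
The map $(w',x)\mapsto a$ is a diffeomorphism of $H\times(0,\infty)$ onto the cone $a_0>\sqrt{a_1^2+a_2^2}$. Let $A$ be the image of $\mathcal K^{-1}\Omega\times[1,2]$. This is a compact set independent of $Y$, and $a(\theta)\asymp1$ for $a\in A$.

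By the hyperbolic law of cosines,
$$2\cosh\rho(p,w')=X\,\frac{a(\theta)}{v}+O(1)$$
for $p=(r,\theta)$ and $w'\in\mathcal K^{-1}\Omega$. So there is a constant $C'$ such that
$$\{v\ge a(\theta)+C'/Y\}\subseteq B(w',X)\subseteq\{v\ge a(\theta)-C'/Y\}.\tag{2.6}$$

**Boxes.** Let $n_0$ be a sufficiently large integer depending only on $A$, and let $n_1$ be the largest integer with $4^{n_1}\le Y^{1-\sigma}$. From now on $n_0\le n\le n_1$, so that
$$4^n\le Y^{1-\sigma}\le Y^{1/2}.\tag{2.7}$$
Let $\mathcal I_n$ be the partition of $[0,2\pi)$ into $2^n$ equal half-open intervals, and let $\theta_I$ be the left endpoint of $I\in\mathcal I_n$. For $a\in A$ put
$$a^{(n)}=4^{-n}\left([4^na_0],[4^na_1],[4^na_2]\right).$$
Note that $a^{(n)}$ determines $a^{(n-1)}$.

Let $I\in\mathcal I_n$, let $l$ be an integer with $n\le l\le2n$, and write $\tilde a=a^{(n)}$. We round the tangent line of $\tilde a$ at $\theta_I$ by setting
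$$L_{l,I,a}(\theta)=2^{-l}\left([2^l\tilde a(\theta_I)]+[2^{l-n}\tilde a'(\theta_I)]\,2^n(\theta-\theta_I)\right).$$
By Taylor's formula there is a $C\ge1$, depending only on $A$, such that
$$|L_{l,I,a}(\theta)-a(\theta)|\le C2^{-l}\qquad(\theta\in I).\tag{2.8}$$
Define the boxes
$$Q_l(I,a)=\{\theta\in I,\ |v-L_{l,I,a}(\theta)|\le6C2^{-l}\},\qquad Q(I,a)=Q_{2n}(I,a).$$
Since $n_0$ is large, they lie in a region $v\asymp1$. By (2.8),
$$Q(I,a)\subseteq Q_l(I,a).\tag{2.9}$$
Taylor's formula also shows that if $Q(I,a)=Q(I,b)$, then
$$a(\theta)-b(\theta)\ll4^{-n},\qquad a'(\theta)-b'(\theta)\ll2^{-n}\qquad\text{for }|\theta-\theta_I|\ll2^{-n}.\tag{2.10}$$

Let $\mathcal Q_{n,l}$ be the set of all boxes $Q_l(I,a)$ with $I\in\mathcal I_n$ and $a\in A$, and let $\mathcal Q_n=\mathcal Q_{n,2n}$. For a given $I$, the two integers in the definition of $L_{l,I,a}$ take $O(2^l)$ and $O(2^{l-n})$ values. Thus
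$$|\mathcal Q_{n,l}|\ll4^l,\qquad\mu(Q)\ll Y2^{-n-l}\quad(Q\in\mathcal Q_{n,l}).\tag{2.11}$$

A box $Q\in\mathcal Q_{n,l}$ is covered by $O(2^{l-n})$ squares of side $2^{-l}$ in the coordinates $(\theta,v)$. By (2.7) we have $2^{-l}\ge Y^{-1/2}\gg e^{-r/2}$ on these squares. Applying Lemma 6.2 to each of them gives
$$\int_Q|D(gp)|\,d\mu_p\ll Y2^{-n-l}\qquad(g\in\mathcal K,\ Q\in\mathcal Q_{n,l}).\tag{2.12}$$

**Polygons and local errors.** Let $\phi_{n,a}$ be the characteristic function of
$$\bigcup_{I\in\mathcal I_n}\{\theta\in I,\ v\ge L_{2n,I,a}(\theta)\},$$
and let $\psi_{n,a}=\sum_{I\in\mathcal I_n}1_{Q(I,a)}$. For $n>n_0$, (2.8) gives
$$|\phi_{n,a}-\phi_{n-1,a}|\le\psi_{n,a}.\tag{2.13}$$

Let $n>n_0$, and let $Q\in\mathcal Q_n$ lie over the interval $I$. Let $\mathcal F(Q)$ consist of $1_Q$ and of the functions
$$(\phi_{n,a}-\phi_{n-1,a})\,1_{\{\theta\in I\}}\qquad\text{with }a\in A,\ Q(I,a)=Q.$$
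By (2.13), every $f\in\mathcal F(Q)$ satisfies $|f|\le1_Q$. By (2.10), there are $O(1)$ possibilities for the line which defines $\phi_{n-1,a}$ over $I$. Hence $|\mathcal F(Q)|\ll1$.

For $g\in\mathcal K$, which we suppress from the notation, put
$$W(Q)=\sum_{f\in\mathcal F(Q)}|\nu_g(f)|,\qquad\Delta_n(a)=|\nu_g(\phi_{n,a}-\phi_{n-1,a})|+|\nu_g(\psi_{n,a})|.$$
Then $\Delta_n(a)$ depends on $a$ only through $a^{(n)}$, and
$$\Delta_n(a)\le\sum_{I\in\mathcal I_n}W(Q(I,a)).\tag{2.14}$$

Finally, we call a Borel probability measure on a Euclidean space an *$(\alpha,C_0)$-measure* if every ball of radius $t$ has mass at most $C_0t^\alpha$. We always take $C_0\ge1$, so the property is preserved when $\alpha$ is decreased.

## 3. Basic lemmas

We begin with the variance estimate. It is important that no smoothness is required of $f$.

**LEMMA 3.1.** *Let $R\ge1$, and let $f$ be a bounded real Borel function on $H$ which vanishes for $\rho(p,i)>R$. Then*
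$$\int_{\mathcal K}\nu_g(f)^2\,dg\ll R^3\int_Hf^2\,d\mu.$$

*Proof.* For a given $R$, only finitely many $\gamma$ contribute to $\nu_g(f)$ with $g\in\mathcal K$. Also $\int_Gf(g^{-1}p)^2\,dg=\int_Hf^2\,d\mu$ for every $p$. So the left-hand side is continuous in $f$ with respect to the $L^2$ norm. After replacing $R$ by $2R$, we may therefore assume that $f$ is smooth.

The function $g\mapsto\nu_g(f)$ is left $\Gamma$-invariant, and $\mathcal K$ meets each coset $\Gamma g$ in $O(1)$ points. It is thus enough to estimate the integral over $\Gamma\backslash G$.

Put
$$k(p,q)=\int_Gf(g^{-1}p)f(g^{-1}q)\,dg.$$
This is a smooth point-pair invariant. It vanishes for $\rho(p,q)>2R$, and $k(z,z)=\int_Hf^2\,d\mu$. Let $h$ be its transform. Write
$$\Phi(g)=\sum_{\gamma\in\Gamma}f(g^{-1}\gamma z),\qquad\Phi_j(g)=\int_Hf(g^{-1}p)u_j(p)\,d\mu_p.$$
Unfolding, and using $\int_Hk(q,p)u_j(p)\,d\mu_p=h(t_j)u_j(q)$, we find
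$$\int_{\Gamma\backslash G}\Phi^2=\sum_{\gamma\in\Gamma}k(z,\gamma z),\qquad\int_{\Gamma\backslash G}\Phi\,\Phi_j=h(t_j)u_j(z),\qquad\int_{\Gamma\backslash G}\Phi_j\Phi_{j'}=h(t_j)\delta_{jj'}.$$
Since $\nu_g(f)=\Phi(g)-\sum_{1/2<s_j\le1}u_j(z)\Phi_j(g)$, formula (2.3) gives
$$\int_{\Gamma\backslash G}\nu_g(f)^2\,dg=\int_{\mathbf R}h\,d\omega.\tag{3.1}$$

For real $t$, the spherical function $\Xi_t(p,q)$ with spectral parameter $t$ is a positive definite kernel. Therefore
$$h(t)=\int_Hk(i,p)\,\Xi_t(i,p)\,d\mu_p=\int_H\int_Hf(p)f(q)\,\Xi_t(p,q)\,d\mu_p\,d\mu_q\ge0.$$

The function $h$ is the Fourier transform of a smooth function supported in $[-2R,2R]$. Fix a Schwartz function $\chi$ with $\int\chi(t)e^{-irt}\,dt=1$ for $|r|\le2$. Then
$$h(t)=\int_{\mathbf R}h(t')\,R\,\chi(R(t-t'))\,dt'\ll R\int_{\mathbf R}\frac{h(t')\,dt'}{(1+|t-t'|)^3}.\tag{3.2}$$
Integrating this against $\omega$ and using Lemma 6.1, we get
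$$\int_{\mathbf R}h\,d\omega\ll R\int_{\mathbf R}h(t)(1+|t|)\,dt.\tag{3.3}$$

Inequality (3.2) also gives $\sup_{\mathbf R}h\ll R\int_{\mathbf R}h$. Hence, for a small absolute constant $c>0$, the interval $|t|\le c/R$ carries at most half of $\int_{\mathbf R}h$. Outside this interval $1+|t|\ll R^2\,t\tanh(\pi t)$. So (2.4) gives
$$\int_{\mathbf R}h(t)(1+|t|)\,dt\ll R^2\,k(z,z).$$
Together with (3.1) and (3.3), this proves the lemma. ∎

**LEMMA 3.2.** *There is a $g\in\mathcal K$, depending on $Y$, such that for all $n_0<n\le n_1$, $n\le l\le2n$ and $a\in A$ we have*
$$\sum_{Q\in\mathcal Q_{n,l}}\nu_g(1_Q)^2\ll\mathcal LY2^{l-n},\tag{3.4}$$
$$\sum_{Q\in\mathcal Q_n}W(Q)^2\ll\mathcal LY2^n,\tag{3.5}$$
$${\sum_b}^{*}\,\Delta_n(b)^2\ll\mathcal LY16^n,\tag{3.6}$$
$$\nu_g(\phi_{n_0,a})^2\ll\mathcal LY.\tag{3.7}$$
*In (3.6) the sum contains one $b\in A$ for each value of $b^{(n)}$.*

*Proof.* Each left-hand side is $O\left(\sum_f\nu_g(f)^2\right)$, where $f$ runs over a finite family which does not depend on $g$. All these functions vanish for $r>\log Y+O(1)$. We compute $\sum_f\int f^2\,d\mu$ in each case.

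- For (3.4) it is $O(Y2^{l-n})$, by (2.11).
- For (3.5) it is $O(Y2^n)$, by (2.11) and $|\mathcal F(Q)|\ll1$.
- For (3.6) there are $O(64^n)$ functions, and each has $\int f^2\,d\mu\ll Y4^{-n}$ by (2.11) and (2.13).
- For (3.7) there are $O(1)$ functions, and each has $\int f^2\,d\mu\ll Y$.

Divide each sum $\sum_f\nu_g(f)^2$ by the corresponding bound for $\sum_f\int f^2\,d\mu$. By Lemma 3.1 the quotient has mean $O(\log^3Y)$ over $\mathcal K$. There are $O(\log^2Y)$ families, so the sum of all the quotients is $O(\mathcal L)$ for some $g\in\mathcal K$. ∎

From now on $g$ is the element given by Lemma 3.2.

**LEMMA 3.3.** *Let $w\in\Omega$ and $1\le x\le2$, and let $a\in A$ be the parameter of $B(g^{-1}w,xY)$. Then*
$$E(z,w,xY)\ll Y^\sigma+\sum_{n_0<n\le n_1}\Delta_n(a).$$

*Proof.* Write $B=B(g^{-1}w,xY)$ and
$$1_B=\phi_{n_0,a}+\sum_{n_0<n\le n_1}(\phi_{n,a}-\phi_{n-1,a})+(1_B-\phi_{n_1,a}).$$
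By (2.6), (2.7) and (2.8) we have $|1_B-\phi_{n_1,a}|\le\psi_{n_1,a}$. So (2.1) and (2.12) give
$$\nu_g(1_B-\phi_{n_1,a})\ll|\nu_g(\psi_{n_1,a})|+Y4^{-n_1}\ll\Delta_{n_1}(a)+Y^\sigma.$$
The lemma now follows from (2.2) and (3.7). ∎

The next lemma holds for every circle. It shows that a large error cannot come from a small part of the circle.

**LEMMA 3.4.** *Let $a\in A$ and $n_0<n\le n_1$. If $\mathcal J\subseteq\mathcal I_n$ has $\lambda2^n$ elements, then*
$$\sum_{I\in\mathcal J}W(Q(I,a))\ll\mathcal L^{1/2}(\lambda Y)^{2/3}.$$

*Proof.* We may assume that $\mathcal J$ is not empty, so $\lambda\ge2^{-n}$. Put $V=(\lambda Y)^{1/3}$. By (2.7) we have $Y\ge16^n$, hence $V\ge2^n$.

Suppose first that $V\ge4^n$. By Cauchy's inequality and (3.5), the sum is
$$\ll\left(\lambda2^n\cdot\mathcal LY2^n\right)^{1/2}=\mathcal L^{1/2}\left(V^34^n\right)^{1/2}\le\mathcal L^{1/2}V^2.$$

Suppose now that $V<4^n$. Choose $l$ with $2^l\le V<2^{l+1}$; then $n\le l<2n$. By (2.9), every $f\in\mathcal F(Q(I,a))$ satisfies $|f|\le1_{Q_l(I,a)}$. Hence (2.1) and (2.12) give
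$$W(Q(I,a))\ll\left|\nu_g\left(1_{Q_l(I,a)}\right)\right|+Y2^{-n-l}.$$
The boxes $Q_l(I,a)$ are distinct for distinct $I$. Summing over $\mathcal J$ and using Cauchy's inequality with (3.4), we obtain
$$\sum_{I\in\mathcal J}W(Q(I,a))\ll\left(\lambda2^n\cdot\mathcal LY2^{l-n}\right)^{1/2}+\lambda Y2^{-l}\ll\mathcal L^{1/2}V^2.\qquad∎$$

With $\lambda=1$, Lemmas 3.3 and 3.4 recover Selberg's bound up to logarithms.

## 4. Proof of the theorems

Both theorems follow from the next statement, in which the centre and the radius vary together.

**PROPOSITION 4.1.** *Let $\frac12<\sigma<\frac23$, $\sigma\ne\frac47$, and let $\alpha>\beta(\sigma)$. Put*
$$\mathcal B_Y=\{(w,x)\in\Omega\times[1,2]:\ |E(z,w,xY)|>Y^\sigma\log^4Y\}.$$
*There is a $c=c(\sigma,\alpha)>0$ such that every $(\alpha,C_0)$-measure on $\Omega\times[1,2]$ gives $\mathcal B_Y$ mass $O(Y^{-c})$. The implied constant depends on the measure only through $\alpha$ and $C_0$.*

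*Proof.* Let $m$ be the image of the given measure under the map which sends $(w,x)$ to the parameter of $B(g^{-1}w,xY)$. By (2.5) this map is bi-Lipschitz, uniformly for $g\in\mathcal K$. So $m$ is an $(\alpha,C_1)$-measure on $A$, with $C_1$ independent of $Y$.

It is enough to prove that for some $c'>0$ and for each $n_0<n\le n_1$,
$$\Delta_n(a)\ll\mathcal L^{1/2}Y^\sigma\quad\text{for all }a\text{ outside a set of }m\text{-measure }O(Y^{-c'}).\tag{4.1}$$
Indeed, there are $O(\log Y)$ values of $n$. Lemma 3.3 then gives $E\ll Y^\sigma\log^{7/2}Y$ outside a set of mass $O(Y^{-c'}\log Y)$.

For a box $Q\in\mathcal Q_n$ lying over $I$, put
$$m[Q]=m(\{a\in A:\ Q(I,a)=Q\}).\tag{4.2}$$
The sum
$$U(a)=\sum_{I\in\mathcal I_n}\frac{W(Q(I,a))^2}{m[Q(I,a)]}$$
is defined for $m$-almost every $a$, and by (3.5),
$$\int U\,dm\le\sum_{Q\in\mathcal Q_n}W(Q)^2\ll\mathcal LY2^n.$$
Let $\eta>0$ be small in terms of $\sigma$ and $\alpha$. Outside a set of $m$-measure $O(\mathcal LY^{-\eta})$ we have $U(a)\le Y^{1+\eta}2^n$. For such $a$ and any $\mathcal J\subseteq\mathcal I_n$, Cauchy's inequality gives
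$$\Big(\sum_{I\notin\mathcal J}W(Q(I,a))\Big)^2\le Y^{1+\eta}\,2^n\sum_{I\notin\mathcal J}m[Q(I,a)].\tag{4.3}$$

*Case 1: $\frac35<\sigma<\frac23$.* Here $\beta(\sigma)<\frac12$, so we may assume $\alpha<\frac12$. Take $\mathcal J$ empty. By (2.14), (4.3), Lemma 5.1 and (2.7),
$$\Delta_n(a)^2\ll Y^{1+\eta}4^{n(1-\alpha)}\le Y^{1+\eta+(1-\sigma)(1-\alpha)}.$$
Since $\alpha>\beta(\sigma)$,
$$1+(1-\sigma)(1-\alpha)-2\sigma=2-3\sigma-\alpha(1-\sigma)<0.$$
So (4.1) holds if $\eta$ is small enough.

*Case 2: $\frac47<\sigma\le\frac35$.* Here $\frac12\le\beta(\sigma)<1$, so we may assume $\frac12<\alpha\le1$. Put
$$\lambda_0=Y^{\frac32\sigma-1}.$$
For $a$ outside a further set of $m$-measure $O(Y^{-\eta/4})$, let $\mathcal J$ be the set supplied by Lemma 5.3. It has $O(\lambda_02^n)$ elements, so Lemma 3.4 gives
$$\sum_{I\in\mathcal J}W(Q(I,a))\ll\mathcal L^{1/2}(\lambda_0Y)^{2/3}=\mathcal L^{1/2}Y^\sigma.$$
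For the remaining intervals, (4.3), Lemma 5.3 and (2.7) give
$$\Big(\sum_{I\notin\mathcal J}W(Q(I,a))\Big)^2\ll Y^{1+2\eta}4^{n(1-\alpha)}\lambda_0^{1-2\alpha}\le Y^{2\sigma+2\eta+\kappa_0},$$
where
$$\kappa_0=2-3\sigma-\alpha(1-\sigma)+(2\alpha-1)\frac{2-3\sigma}2=\frac{2-3\sigma}2-\alpha(2\sigma-1).$$
The condition $\alpha>\beta(\sigma)$ says precisely that $\kappa_0<0$. So (4.1) follows from (2.14) if $\eta$ is small enough.

*Case 3: $\frac12<\sigma<\frac47$.* Here $\beta(\sigma)<2$, so we may assume $\alpha\le2$. The set of $a$ with a given value of $a^{(n)}$ has $m$-measure $O(4^{-n\alpha})$. By (3.6) and (2.7),
$$\int\Delta_n^2\,dm\ll\mathcal LY4^{n(2-\alpha)}\le\mathcal L\,Y^{2\sigma}\,Y^{3-4\sigma-\alpha(1-\sigma)}.$$
The last exponent is negative, and (4.1) follows from Chebyshev's inequality. ∎

To apply the proposition we need a remark on measurability. On $\Omega\times[1,2]$, the function $N(z,w,xY)$ is a finite sum of characteristic functions of closed sets, and the main term is continuous. Hence $\mathcal B_Y$ is a countable union of compact sets. Its projections to $\Omega$ and to $[1,2]$ are therefore Borel sets. Each projection has a Borel section: take the lexicographically least point of the fibre in the first compact set that meets the fibre.

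*Proof of Theorem 1.1.* Assume first that $\sigma\ne\frac47$. Let $P_k$ be the projection of $\mathcal B_{2^k}$ to $\Omega$. Let $P$ be the Borel set of points which lie in infinitely many $P_k$. If $w\in\Omega\setminus P$, then $E(z,w,X)\ll X^\sigma\log^4X$, so $\vartheta(z,w)\le\sigma$.

Suppose that $\dim P>\alpha>\beta(\sigma)$. By Frostman's lemma ([M], Theorem 8.8), there is an $(\alpha,C_0)$-measure $m_0$ with $m_0(P)=1$, for some $C_0$. Choose Borel functions $x_k:\Omega\to[1,2]$ such that $(w,x_k(w))\in\mathcal B_{2^k}$ for $w\in P_k$. The image of $m_0$ under $w\mapsto(w,x_k(w))$ is again an $(\alpha,C_0)$-measure. So Proposition 4.1 gives
$$m_0(P_k)\ll2^{-ck}.$$
The Borel–Cantelli lemma now gives $m_0(P)=0$, a contradiction. Hence $\dim P\le\beta(\sigma)$. Since $H$ is a countable union of compact sets, the stated bound follows for $\sigma\ne\frac47$.

The set $\{w:\vartheta(z,w)>\frac47\}$ is a countable union of sets $\{w:\vartheta(z,w)>\sigma\}$ with $\sigma>\frac47$. Each of these has dimension less than $1$. So the union has one-dimensional Hausdorff measure zero, which also settles the case $\sigma=\frac47$.

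Finally, the set $\{w:\vartheta(z,w)\ge\frac23\}$ has dimension at most $\beta(\sigma)$ for every $\sigma\in(\frac12,\frac23)$, and $\beta(\sigma)\to0$ as $\sigma\to\frac23$. ∎

*Proof of Theorem 1.2.* We may assume that $\epsilon$ is small. Take $\sigma=\frac47+\frac\epsilon2$, so that $\beta(\sigma)<1$. Let $P$ be the projection of $\mathcal B_Y$ to $[1,2]$. Choose a Borel function $w:[1,2]\to\Omega$ such that $(w(x),x)\in\mathcal B_Y$ for $x\in P$.

The image of Lebesgue measure under $x\mapsto(w(x),x)$ is a $(1,2)$-measure. By Proposition 4.1, $P$ has Lebesgue measure $O(Y^{-c})$. For $x\notin P$ and large $Y$ we have
$$\sup_{w\in\Omega}|E(z,w,xY)|\le Y^\sigma\log^4Y\le(xY)^{\frac47+\epsilon}.$$
The last assertion of the theorem holds because $E$ is $\Gamma$-invariant in $w$. ∎

## 5. Lemmas on circles

In Lemmas 5.1 and 5.3, $m$ is an $(\alpha,C_1)$-measure on $A$, we have $n_0<n\le n_1$, and $m[Q]$ is defined by (4.2). Implied constants may also depend on $\alpha$, $C_1$ and $\eta$.

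**LEMMA 5.1.** *If $0<\alpha<\frac12$, then for every $a\in A$,*
$$\sum_{I\in\mathcal I_n}m[Q(I,a)]\ll2^n4^{-n\alpha}.$$

*Proof.* Let $T(a,b)$ be the number of $I\in\mathcal I_n$ with $Q(I,a)=Q(I,b)$. The sum in the lemma equals $\int T(a,b)\,dm(b)$. We claim that
$$T(a,b)\ll2^n\min\left(1,\ (4^n|a-b|)^{-1/2}\right).\tag{5.1}$$

We may assume that $T(a,b)>0$ and that $4^n|a-b|$ is large. Write
$$a(\theta)-b(\theta)=c_0+c_1\cos(\theta-\varphi),\qquad c_1\ge0.$$
By (2.10), this function is $O(4^{-n})$ on each of the $T(a,b)$ intervals. In particular $|c_0|\le c_1+O(4^{-n})$, so $c_1\gg|a-b|$.

On the union of these intervals, $\cos(\theta-\varphi)$ is therefore confined to an interval of length $\ell\ll(4^n|a-b|)^{-1}$. The set of $\theta\in[0,2\pi)$ with this property has measure $O(\sqrt\ell)$. This proves (5.1).

The set of $b$ with $4^n|a-b|\le2^k$ has $m$-measure $O(2^{k\alpha}4^{-n\alpha})$. Hence
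$$\int T(a,b)\,dm(b)\ll2^n4^{-n\alpha}\sum_{k\ge0}2^{k(\alpha-1/2)}\ll2^n4^{-n\alpha}.\qquad∎$$

For larger $\alpha$ we quote the following result. It is Lemma 5.1 of [K-O-V], and is also stated as Lemma 4.1 of [L]. For $\xi\in\mathbf R^2$ and $\varrho>0$, let $S^\delta(\xi,\varrho)$ be the $\delta$-neighbourhood of the Euclidean circle with centre $\xi$ and radius $\varrho$.

**LEMMA 5.2 (Käenmäki, Orponen, Venieri).** *Let $0<\alpha\le1$, $\delta>0$, $\eta'>0$ and $C_2\ge1$. Let $\Lambda\ge C_3\delta^{-\eta'}$, where $C_3$ is a large constant depending only on $\eta'$, $C_2$ and $\alpha$. Let $m'$ be an $(\alpha,C_2)$-measure supported in $\{(\xi,\varrho):\ |\xi|<\frac14,\ \frac12\le\varrho\le2\}$, and put*
$$\mathcal M(q)=m'\left(\{(\xi,\varrho):\ q\in S^\delta(\xi,\varrho)\}\right)\qquad(q\in\mathbf R^2).$$
*Let $0<\lambda\le1$. Then for all $(\xi,\varrho)$ outside a set of $m'$-measure at most $\Lambda^{-\alpha/3}$,*
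$$\operatorname{area}\left\{q\in S^\delta(\xi,\varrho):\ \mathcal M(q)\ge\Lambda^\alpha\lambda^{-2\alpha}\delta^\alpha\right\}\le\lambda\operatorname{area}S^\delta(\xi,\varrho).$$

We transfer this to our boxes by viewing $a(\theta)$, after rescaling, as the support function of a Euclidean circle.

**LEMMA 5.3.** *Let $\frac12<\alpha\le1$, $\eta>0$ and $Y^{-1}\le\lambda_0\le1$. For every $a\in A$ outside a set of $m$-measure $O(Y^{-\eta/4})$, there is a set $\mathcal J\subseteq\mathcal I_n$ such that*
$$|\mathcal J|\le2\lambda_02^n,\qquad\sum_{I\notin\mathcal J}m[Q(I,a)]\ll Y^\eta\,2^n4^{-n\alpha}\lambda_0^{1-2\alpha}.$$

*Proof.* Choose $\kappa>0$ such that $\kappa|a|\le\frac15$ on $A$, and put
$$\xi_a=\kappa(a_1,a_2),\qquad\varrho_a=1+\kappa a_0.$$
The image $m'$ of $m$ under $a\mapsto(\xi_a,\varrho_a)$ satisfies the hypotheses of Lemma 5.2, with $C_2$ independent of $Y$ and $n$.

Let $e(\theta)=(\cos\theta,\sin\theta)$. For $a,b\in A$ we have the identity
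$$\xi_a+\varrho_ae(\theta)-\xi_b=\big(\varrho_b+\kappa(a(\theta)-b(\theta))\big)\,e(\theta)+\kappa\big(a'(\theta)-b'(\theta)\big)\,e'(\theta).$$
Suppose that $Q(I,a)=Q(I,b)$ and $\theta\in I$. The vectors $e(\theta)$ and $e'(\theta)$ are orthonormal, so (2.10) shows that this vector has length $\varrho_b+O(4^{-n})$.

Put $\delta=C_44^{-n}$, where $C_4\ge1$ is a large constant depending only on $A$. Since $n_0$ is large, $\delta\le\frac12$. By the preceding calculation, the set
$$S_I(a)=\{\xi_a+(\varrho_a+s)e(\theta):\ \theta\in I,\ |s|<\delta/2\}$$
lies in $S^\delta(\xi_b,\varrho_b)$ whenever $Q(I,b)=Q(I,a)$. Therefore
$$\mathcal M(q)\ge m[Q(I,a)]\qquad\text{for }q\in S_I(a).$$
For a fixed $a$, the sets $S_I(a)$ are disjoint subsets of $S^\delta(\xi_a,\varrho_a)$, and each occupies the proportion $2^{-n-1}$ of its area.

Apply Lemma 5.2 with $\Lambda=Y^{\eta/\alpha}$ and $\eta'=\eta$. This is allowed for large $Y$, because $\delta^{-1}\le Y^{1/2}$ by (2.7). For each $0<\lambda\le1$ we obtain
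$$\left|\{I\in\mathcal I_n:\ m[Q(I,a)]\ge Y^\eta\lambda^{-2\alpha}\delta^\alpha\}\right|\le2\lambda2^n\tag{5.2}$$
for all $a$ outside a set of $m$-measure at most $Y^{-\eta/3}$. For $\lambda>1$, (5.2) is trivial.

Put $\lambda_k=2^k\lambda_0$ for $k\ge0$. Only $O(\log Y)$ of these numbers are at most $1$. So outside a set of $m$-measure $O(Y^{-\eta/4})$, inequality (5.2) holds for all $\lambda=\lambda_k$ at once.

For such an $a$, let $\mathcal J_k$ be the set in (5.2) with $\lambda=\lambda_k$, and take $\mathcal J=\mathcal J_0$. Every $I\notin\mathcal J$ with $m[Q(I,a)]>0$ lies in $\mathcal J_k\setminus\mathcal J_{k-1}$ for some $k\ge1$. Hence
$$\sum_{I\notin\mathcal J}m[Q(I,a)]\le\sum_{k\ge1}2\lambda_k2^n\cdot Y^\eta\lambda_{k-1}^{-2\alpha}\delta^\alpha\ll Y^\eta\,2^n4^{-n\alpha}\lambda_0^{1-2\alpha},$$
where the series converges because $\alpha>\frac12$. ∎

## 6. Lemmas on automorphic functions

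The first lemma is the familiar local Weyl bound in unit intervals. We include its short proof.

**LEMMA 6.1.** *For real $t$ we have $\omega([t-1,t+1])\ll1+|t|$.*

*Proof.* Choose $0<r_0\le1$ such that $\rho(z,\gamma z)>2r_0$ whenever $\gamma z\ne z$. Let $\chi_0$ be a smooth, even, nonnegative function supported in $[-r_0,r_0]$, with integral $1$. Let $h_0$ be the square of its Fourier transform. Then $h_0\ge0$ on $\mathbf R$, $h_0\ge\cos^21$ on $[-1,1]$, and $h_0$ is bounded in the strip $|\operatorname{Im}t'|\le\frac12$.

Apply (2.3) to
$$h(t')=h_0(t'-t)+h_0(t'+t).$$
The corresponding kernel $k$ vanishes at distances greater than $2r_0$. So only the finite stabilizer of $z$ contributes to the left-hand side, which is $O(1+|t|)$ by (2.4). The terms with $\frac12<s_j\le1$ are $O(1)$. Therefore $\int h\,d\omega\ll1+|t|$, and the lemma follows. ∎

The second lemma is trivial when $D$ is bounded. It is needed because residual Maass forms can grow in the cusps.

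**LEMMA 6.2.** *Let $p(r,\theta)$ be the point with polar coordinates $(r,\theta)$. For $g\in\mathcal K$, $r\ge1$ and any interval $I$,*
$$\int_I|D(g\,p(r,\theta))|\,d\theta\ll|I|+e^{-r/2}.$$

*Proof.* We may assume $|I|\le2\pi$. Choose a neighbourhood of each cusp so small that all their lifts to $H$ are pairwise disjoint horodiscs which avoid $\mathcal Ki$. Outside these horodiscs $D$ is bounded, so that part of the integral is $O(|I|)$.

Inside a horodisc, let $y$ be the imaginary part in the standard coordinate at its cusp. The Fourier expansion gives $D\ll y^b$, where
$$b=\max_{1/2<s_j\le1}(1-s_j)<\tfrac12.$$

Apply $g^{-1}$ and pass to the unit disc, with $i$ at the origin. The point $p(r,\theta)$ becomes $\zeta=(1-\tau)e^{i\theta}$, where $\tau\asymp e^{-r}$. A horodisc with base point $e^{i\varphi}$ and Euclidean diameter $d\le1$ is the set
$$\frac{1-|\zeta|^2}{|\zeta-e^{i\varphi}|^2}>\frac{2-d}{d},$$
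and $y$ is a fixed multiple of the ratio of the two sides.

So the horodisc meets our circle only if $d\ge\tau$. Measuring angles modulo $2\pi$, on the intersection we have
$$|\theta-\varphi|\ll\sqrt{d\tau},\qquad y\ll\frac{d\tau}{|\theta-\varphi|^2}.$$
Since $b<\frac12$, this horodisc contributes $O(\sqrt{d\tau})$ to the integral.

The base points of two disjoint horodiscs with diameters $d$ and $d'$ are at least $\sqrt{dd'}$ apart. A horodisc of diameter $d$ which meets the arc has its base point within $O(d)$ of $I$. Hence $O(1+|I|/d)$ horodiscs with diameter in $[d,2d]$ meet the arc. Summing over $d=\tau,2\tau,4\tau,\dots$ up to $1$, their total contribution is
$$\ll\sum_d\left(1+\frac{|I|}{d}\right)\sqrt{d\tau}\ll\sqrt\tau+|I|.\qquad∎$$
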